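\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}

\begin{document}
\title[Rigidity of eigenvalue clusters]
{Rigidity of Eigenvalue Clusters for the Landau Hamiltonian on a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger operator with a non-zero constant magnetic
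field and a smooth bounded electric potential on an arbitrary complete
oriented surface. Suppose that its spectrum below $\lambda$ lies in
$O(\lambda^{1/2})$ clusters. We prove that if the clusters have width
$o(\lambda^{1/2})$, then the surface is a round sphere, and that if they
have width $o(\lambda^{-1/2})$, then the potential is constant as well.
Both exponents are sharp. In particular, the multiplicities of the
spherical Landau levels alone characterize the round metric among all
smooth metrics. This solves the magnetic counterpart of Yau's
multiplicity problem. For zero field we solve Yau's problem under an
additional assumption on the diameter, with no assumption of symmetry.
\end{abstract}

\maketitle

{\bf Keywords}: Landau Hamiltonian, eigenvalue clusters, multiplicities,
Zoll surfaces, inverse spectral problem \\

{\bf 2020 AMS Mathematics Subject Classification}: 58J50, 35P20, 53C22,
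81Q10\\

\section{Introduction and main results}\label{s1}

\subsection{Introduction}

Let $M$ be a complete, connected, oriented $C^\infty$ Riemannian surface
without boundary, with area form $dS$ and Gauss curvature $K$. Consider a
Hermitian line bundle over $M$ with a unitary connection $\nabla$, given
locally by
$$
\nabla=d-iA,\qquad dA=B\,dS,
$$
where $B$ is a real constant. Let $V\in C^\infty(M;\R)$ be bounded. We
denote by $H_0$ the Friedrichs extension of $\nabla^*\nabla$, the Landau
Hamiltonian of $M$, and put $H=H_0+V$.

On the Euclidean plane, for $B\ne0$, the spectrum of $H_0$ consists of
the infinitely degenerate levels $\abs{B}(2q+1)$. A decaying potential
spreads each level into a cluster. Pushnitski, Raikov and Villegas-Blas
\cite{prv} showed that for a short-range potential the cluster at energy
$\lambda$ has width of order $\lambda^{-1/2}$, and computed its limiting
shape from the Radon transform of $V$. In particular, the clusters are
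narrower than this only if $V=0$. On the unit sphere one has $2B\in\Z$,
and the Landau levels and their multiplicities are (see \cite{wy})
\begin{equation}\label{a1}
(q+\abs{B})(q+\abs{B}+1)-B^2,\qquad 2q+1+2\abs{B},
\qquad q=0,1,2,\dots
\end{equation}

We are interested in the converse question, with the surface itself among
the unknowns: for which $M$ and $V$ does the spectrum fall into narrow,
widely spaced clusters? For $a\le1/2$, we say that $H$ satisfies
condition $(C_a)$ if there are numbers $\lambda_q\in\R$ and $w_q\geq0$
such that
\begin{equation}\label{a2}
\sigma(H)\subset\bigcup_{q=0}^\infty[\lambda_q-w_q,\lambda_q+w_q],
\qquad
\liminf_{q\to\infty}\frac{\lambda_q}{q^2}>0,
\qquad
w_q=o(\lambda_q^{a}).
\end{equation}
Nothing else is assumed about the positions $\lambda_q$.

A \emph{Zoll surface} is a two-sphere with a smooth metric all of whose
geodesics are simple closed curves of the same length. The following
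preliminary statement is of a familiar kind (cf. \cite{dg,hel,zel}).

\begin{proposition}\label{p11}
Let $B\in\R$. If $H$ satisfies $(C_{1/2})$, then $M$ is a Zoll surface.
\end{proposition}

We prove it in Section~\ref{s4}. It leaves an infinite-dimensional family
of candidates: by a theorem of Guillemin \cite{gui76}, every odd function
on the round sphere is tangent to a conformal deformation through Zoll
metrics.

\subsection{Main results}

A non-zero magnetic field eliminates all these candidates but one.

\begin{theorem}\label{t12}
Let $B\neq0$.
\begin{enumerate}[\rm (i)]
\item $H$ satisfies $(C_{1/2})$ if and only if $M$ is isometric to a
round sphere.
\item $H$ satisfies $(C_{-1/2})$ if and only if $M$ is isometric to a
round sphere and $V$ is constant.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c13}
Let $M$ be compact, of any genus, and let $B\ne0$. Denote by
$m_0,m_1,\dots$ the multiplicities of the distinct eigenvalues of $H$,
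taken in increasing order. If
\begin{equation}\label{a3}
\liminf_{q\to\infty}q^{-2}(m_0+\dots+m_q)>0,
\end{equation}
then $M$ is a round sphere and $V$ is constant. In particular, this holds
if the $m_q$ are the multiplicities of a Landau Hamiltonian on the round
sphere.
\end{corollary}

Indeed, let $\lambda_q$ be the distinct eigenvalues. Weyl's law gives
$m_0+\dots+m_q=O(\lambda_q)$, so \eqref{a3} implies \eqref{a2} with
$w_q=0$.

\begin{remark}\label{r14}
\begin{enumerate}[(i)]
\item In neither part of Theorem~\ref{t12} can $o$ be replaced by $O$.
Intervals with $\lambda_q=q^2$ and $w_q=C(q+1)$ cover the spectrum of any
$H$. Next, let $V$ be the height function on the unit sphere. Its
compression to the $q$th eigenspace of $H_0$ is a multiple of a component
of the angular momentum, and has norm $\abs{B}/(q+\abs{B}+1)$. The levels
\eqref{a1} are about $2q$ apart, so the Schur complement formula gives
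clusters of width $O(q^{-1})$.
\item Both parts are false for $B=0$. On every Zoll surface the clusters
of the Laplacian have width $O(1)$ \cite{wein77}, and on the round sphere
every odd potential produces clusters of width $O(\lambda_q^{-1})$
\cite{gui78}.
\item There is a similar statement for the Dirac operator; see
Remark~\ref{r42}.
\end{enumerate}
\end{remark}

For $B=0$ and $V=0$, Yau \cite{yau} asked whether the multiplicities
$1,3,5,\dots$ force a metric on the two-sphere to be round. We do not
settle this field-free question in general. Such a metric is Zoll, and if
its area is $4\pi$, then its geodesics have length $2\pi$ and its
diameter is at most $\pi$. We settle the case of maximal diameter.

\begin{theorem}\label{t15}
Let $M$ be a two-sphere with a smooth metric of area $4\pi$. Suppose that
the distinct eigenvalues of its Laplacian have multiplicities
$1,3,5,\dots$, and that $\diam M\geq\pi$. Then $M$ is isometric to the
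unit sphere.
\end{theorem}

On a Zoll surface of revolution of area $4\pi$ the poles are at distance
$\pi$. Thus Theorem~\ref{t15} contains Engman's solution \cite{eng} of
Yau's problem for surfaces of revolution.

\subsection{Method of proof}

An oriented geodesic $\gamma$ of a Zoll surface bounds a disc on its left.
Let $S(\gamma)$ be the area of this disc. The link between the spectrum
and the geometry comes from Gaussian beams.

\begin{lemma}\label{l16}
Let $B\in\R$.
\begin{enumerate}[\rm (i)]
\item Let $T>0$. Suppose that $M$ has a geodesic which is either not
closed, or closed with least period greater than $T$. Then
$$
\limsup_{\tau\to\infty}\tau^{-1}\dist(\tau^2,\sigma(H))\leq 8/T.
$$
\item Let $M$ be a Zoll surface with geodesics of length $2\pi$. Then for
every oriented geodesic $\gamma$, as the integer $k$ tends to $+\infty$,
\begin{equation}\label{a4}
\dist\Bigl(\Bigl(k+\frac12-\frac{BS(\gamma)}{2\pi}\Bigr)^2,
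\sigma(H)\Bigr)=O(k^{1/2}).
\end{equation}
\end{enumerate}
\end{lemma}

This lemma is proved in Section~\ref{s3}. For $B\neq0$ it shows that
narrow clusters can occur only if $S$ is constant. The geometric core of
the paper is the following statement.

\begin{theorem}\label{t17}
A Zoll surface on which $S(\gamma)$ does not depend on $\gamma$ is
isometric to a round sphere.
\end{theorem}

Its proof, in Section~\ref{s2}, runs as follows. At a critical point of
$S$ all Jacobi fields have zero mean. This gives a sharp upper bound for
the integral of $K$ along the geodesic. By the Gauss--Bonnet theorem, the
bound is attained on average over all geodesics. So if $S$ is constant,
it is attained on each of them, which forces $K$ to be constant.

Once the metric is known, more accurate quasimodes determine the
potential (Section~\ref{s4}). Its even part is seen at order $\lambda^0$,
and the field makes its odd part visible at order $\lambda^{-1/2}$.

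Theorem~\ref{t15} is proved in Section~\ref{s5} by a different argument.
We form determinants from derivatives of the resolvent kernel at two
points at distance $\pi$. After normalization they are polynomials in the
spectral parameter, and the multiplicities account for all their zeros.
The resulting identities determine the first positive eigenvalue.

\subsection{Semiclassical interpretation}

A classical particle of energy $E$ moves along a curve of geodesic
curvature $\abs{B}/\sqrt{E}$. On a Zoll surface, for large $E$, one turn
of this curve is close to a closed geodesic $\gamma$. The action of that
turn is the sum of a kinetic term and the enclosed flux, and \eqref{a4}
expresses the Bohr--Sommerfeld rule
$$
2\pi\sqrt{E}+BS(\gamma)=2\pi\bigl(k+\tfrac12\bigr).
$$
Thus $BS$ takes over the role which the Radon transform of $V$ plays in
\cite{prv}: it is the averaged perturbation, and it generates a slow
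drift on the space of geodesics. Theorem~\ref{t17} says that only the
round sphere has no such drift.

\subsection{Related results}

\subsubsection{Clusters for manifolds with closed geodesics}
The relation between clustering and periodicity of the geodesic flow goes
back to Duistermaat and Guillemin \cite{dg} and Helton \cite{hel}. The
distribution of eigenvalues inside the clusters was found by Weinstein
\cite{wein77} and Colin de Verdi\`ere \cite{cdv}. Clusters for operators
on bundles, where holonomy along closed geodesics enters, were studied by
Guillemin and Uribe \cite{gu}, and by Kuwabara \cite{kuw} for line
bundles over complex projective spaces. Lemma~\ref{l16} belongs to this
circle of ideas, and the construction of beams is standard (see e.g.
\cite{ral}). The main new point in Theorem~\ref{t12} is the determination
of the metric.

\subsubsection{Multiplicities}
For the round metric and $B=0$, the rigidity of a potential which
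preserves the multiplicities was studied by Guillemin \cite{gui78} and
Widom \cite{wid}. The closest results with an unknown metric are those of
Engman \cite{eng} and Zelditch \cite{zel}, both for $B=0$. Zelditch
proved that a maximally degenerate Laplacian comes from a Zoll metric
with one distinct eigenvalue in each cluster. He also computed the first
band invariant, and obtained rigidity for surfaces of revolution and for
real projective spaces. Engman computed the traces of the inverses of the
ordinary differential operators obtained by separating variables. The
identities of Section~\ref{s5} replace his trace formula when there is no
symmetry.

\subsubsection{Geometric results}
Averaging a sharp inequality over all geodesics is the method of Green's
theorem on Wiedersehen surfaces \cite{green}. The inequality which we
average, Lemma~\ref{l22}, is a version of the planar Blaschke--Santal\'o
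inequality for curves that need not be convex; see \cite{chlyz,nz}, and
\cite{tab} for the connection with Hill's equation. We include a short
proof. Classical magnetic flows all of whose orbits are closed along a
sequence of energies have been studied by Asselle and Lange \cite{al} and
by Asselle and Benedetti \cite{ab}.

\section{Zoll surfaces and proof of Theorem \ref{t17}}\label{s2}

\subsection{Jacobi fields}
In this section $M$ is a Zoll surface, scaled so that its geodesics have
length $2\pi$. Normal Jacobi fields along a unit speed geodesic $\gamma$
are identified with the solutions of
\begin{equation}\label{b1}
y''+K(s)y=0,\qquad K(s):=K(\gamma(s)).
\end{equation}
We will use a complex solution $z$ with Wronskian
\begin{equation}\label{b2}
\im(\bar zz')=1.
\end{equation}
It has no zeros, and $(\arg z)'=\abs{z}^{-2}>0$. The next lemma is well
known (see \cite{besse,lm,wein74}); we recall the argument.

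\begin{lemma}\label{l21}
All solutions of \eqref{b1} are $2\pi$-periodic, and $\arg z$ increases
by $2\pi$ over a period. Moreover, $\Area M=4\pi$.
\end{lemma}

\begin{proof}
The geodesic flow defines a free action of $\R/2\pi\Z$ on the unit
tangent bundle $SM$. This gives the periodicity. The quotient $N$ is the
space of oriented geodesics, and $T_\gamma N$ is the plane of real
solutions of \eqref{b1}, oriented by the Wronskian. The group
$\pi_1(SM)=\Z/2\Z$ maps onto $\pi_1(N)$, so $N$ is a sphere and the
circle bundle $SM\to N$ has Euler number $\pm2$.

To the vector $\gamma'(s)\in SM$ assign the ray in $T_\gamma N$ spanned
by the solution $\im(\overline{z(s)}\,z(\cdot))$. This defines a covering
of the bundle of tangent rays of $N$ by $SM$, whose degree is the winding
number of $z$. Both spaces have fundamental group $\Z/2\Z$, so the degree
is one.

Finally, the Liouville form $\theta$ is a connection form for $SM\to N$.
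Hence
$2\pi\Area M=\bigl|\int_{SM}\theta\wedge d\theta\bigr|=2(2\pi)^2$.
\end{proof}

\subsection{An inequality for Hill's equation}

\begin{lemma}\label{l22}
Suppose that $\int_0^{2\pi}y\,ds=0$ for every solution $y$ of \eqref{b1}
along $\gamma$. Then
\begin{equation}\label{b3}
\int_0^{2\pi}K(s)\,ds\leq2\pi,
\end{equation}
with equality only if $K=1$ everywhere on $\gamma$.
\end{lemma}

\begin{proof}
Consider $L=-d^2/ds^2-K$ in $L^2(\R/2\pi\Z)$. By Lemma~\ref{l21}, its
kernel is two-dimensional, and the non-zero real elements of the kernel
have exactly two zeros per period. By the Sturm oscillation theorem for
the periodic problem, zero is therefore the second and the third
eigenvalue of $L$. So $L$ has exactly one negative eigenvalue, and it is
simple.

Put $Y(s)=\int_0^sz(t)\,dt$. By hypothesis, $Y$ is a closed plane curve.
Its tangent vector $z$ turns monotonically and makes one full turn. Hence
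$Y$ is a convex curve, traversed counterclockwise. The periodic function
$w=\im(\bar Yz)$ satisfies $\int_0^{2\pi}w\,ds>0$, since this integral is
twice the area enclosed by $Y$. By \eqref{b1} and \eqref{b2},
$$
w'=\im(\bar Yz'),\qquad w''=1-Kw.
$$
Thus $Lw=-1$, and $(Lw,w)<0$.

Let $f$ be a smooth real periodic function with zero mean. Then
$(Lw,f)=0$. If $(Lf,f)$ were negative, the form of $L$ would be negative
definite on the two-dimensional span of $w$ and $f$, which is impossible.
Therefore
\begin{equation}\label{b4}
\int_0^{2\pi}\bigl((f')^2-Kf^2\bigr)ds\geq0
\qquad\text{whenever}\qquad\int_0^{2\pi}f\,ds=0.
\end{equation}
Adding these inequalities for $f=\cos s$ and $f=\sin s$ gives \eqref{b3}.

If equality holds in \eqref{b3}, then $\cos s$ minimizes the form
\eqref{b4} among functions with zero mean. Hence
$L\cos s=(1-K(s))\cos s$ is constant. It vanishes at $s=\pi/2$, so it
vanishes identically, and $K(s)\equiv1$.
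\end{proof}

\subsection{Proof of Theorem \ref{t17}}
Every real solution $y$ of \eqref{b1} is the normal variation field of a
family of closed geodesics. If the normal points to the left, the
derivative of $S$ along this family is $-\int_0^{2\pi}y\,ds$. Since $S$
is constant, Lemma~\ref{l22} applies to every geodesic.

Let $\gamma_\xi$ be the geodesic with initial vector $\xi\in SM$. The
Liouville measure $d\xi$ is invariant under the geodesic flow. By the
Gauss--Bonnet theorem and Lemma~\ref{l21},
$$
\int_{SM}\int_0^{2\pi}\bigl(1-K(\gamma_\xi(s))\bigr)\,ds\,d\xi
=(2\pi)^2\Bigl(\Area M-\int_MK\,dS\Bigr)=0.
$$
The inner integral is continuous in $\xi$, and it is non-negative by
\eqref{b3}. So it vanishes for every $\xi$. The case of equality in
Lemma~\ref{l22} gives $K\equiv1$, and $M$ is the unit sphere. \qed

\section{Gaussian beams and proof of Lemma \ref{l16}}\label{s3}

\subsection{Construction of the beam}
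Let $\gamma$ be a compact segment of a unit speed geodesic in $M$, and
let $\nu(s)$ be its left unit normal. For small $\delta>0$, the map
$\Phi(s,n)=\exp_{\gamma(s)}(n\nu(s))$ is a local diffeomorphism on the
strip $\abs{n}<\delta$. The pull-back of the metric is
$$
J^2ds^2+dn^2,\qquad J(s,n)=1-\tfrac12K(s)n^2+O(n^3).
$$
We trivialize the pull-back of the line bundle by parallel transport,
first along $\gamma$ and then along the normal geodesics. In this frame
$A=\alpha\,ds$ with $\alpha=-B\int_0^nJ\,dn'=O(n)$, and
\begin{equation}\label{c1}
H=-J^{-1}(\partial_s-i\alpha)J^{-1}(\partial_s-i\alpha)
-J^{-1}\partial_nJ\partial_n+V.
\end{equation}

Let $z$ satisfy \eqref{b1} and \eqref{b2}. For $\tau\geq1$ set
$$
v(s,n)=(\tau/\pi)^{1/4}\,z(s)^{-1/2}
\exp\Bigl(\frac{i\tau z'(s)}{2z(s)}\,n^2\Bigr),
$$
with a continuous branch of the root. We have $\im(z'/z)=\abs{z}^{-2}$
and $(z'/z)'+(z'/z)^2+K=0$. These two relations give, respectively,
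\begin{equation}\label{c2}
\int_\R\abs{v(s,n)}^2dn=1,\qquad
-2i\tau\partial_sv-\partial_n^2v+\tau^2K(s)n^2v=0.
\end{equation}
Fix $\chi_0\in C_0^\infty(-\delta,\delta)$ equal to one near the origin,
and a smooth function $\chi(s)$. Put
$$
u=\chi(s)\chi_0(n)e^{i\tau s}v(s,n).
$$
When \eqref{c1} is applied to $u$, each factor $n$ contributes
$O(\tau^{-1/2})$ to the $L^2$ norm, each derivative $\partial_s$ of $v$
contributes $O(1)$, and each derivative $\partial_n$ of $v$ contributes
$O(\tau^{1/2})$. Terms containing derivatives of $\chi_0$ are
exponentially small. Since $J^{-2}=1+Kn^2+O(n^3)$, it follows from
\eqref{c2} that
\begin{equation}\label{c3}
(H-\tau^2)u=-2i\tau\chi'\chi_0e^{i\tau s}v+O_{L^2}(\tau^{1/2}),
\qquad \norm{u}=\norm{\chi}+o(1).
\end{equation}
The largest terms in the remainder are $\tau^2O(n^3)u$ and
$\tau O(n)u$, the second of which comes from the magnetic field.

\subsection{Proof of part (i)}
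Take the segment $\gamma([0,T])$ of the given geodesic, and a non-zero
$\chi\in C_0^\infty(0,T)$ with $\norm{\chi'}\leq4T^{-1}\norm{\chi}$. The
vectors $\gamma'(s)\in SM$, $0\le s\le T$, are distinct. Also,
$\gamma'(s)=-\gamma'(t)$ is impossible, since it would force $\gamma'$ to
vanish at $(s+t)/2$. Hence the segment has finitely many
self-intersections, all of them transversal.

Define a smooth compactly supported section $\tilde u$ over $M$ by
summing $u$ over the preimages under $\Phi$. This operation commutes with
$H$. For small $\delta$, different sheets of the strip overlap only near
the self-intersections, where their two normal coordinates $n,n'$ are
local coordinates on $M$. Each cross term in $\norm{\tilde u}^2$ is
therefore at most
$$
C\tau^{1/2}\iint e^{-c\tau(n^2+n'^2)}\,dn\,dn'=O(\tau^{-1/2}).
$$
The same estimate holds with $\chi'$ in place of $\chi$. The number of
sheets is bounded, so the remainder in \eqref{c3} is still
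$O(\tau^{1/2})$ after summation. Thus
$$
\norm{\tilde u}=\norm{\chi}+o(1),\qquad
\norm{(H-\tau^2)\tilde u}=2\tau\norm{\chi'}+o(\tau),
$$
and the claim follows from the spectral theorem. \qed

\subsection{Proof of part (ii)}
Now $\Phi$ is an embedding of $(\R/2\pi\Z)\times(-\delta,\delta)$. By
Stokes' theorem, our frame is multiplied by $e^{iBS(\gamma)}$ after one
turn. So a function $u$ represents a section over this annulus exactly
when
\begin{equation}\label{c4}
u(s+2\pi,n)=e^{-iBS(\gamma)}u(s,n).
\end{equation}
Take $\chi\equiv1$. By Lemma~\ref{l21}, $v(s+2\pi,n)=-v(s,n)$. Hence
\eqref{c4} holds for $\tau=k+\frac12-BS(\gamma)/(2\pi)$, and \eqref{c3}
gives \eqref{a4}. \qed

\section{Proof of Proposition \ref{p11} and Theorem \ref{t12}}\label{s4}

\subsection{A counting lemma}

\begin{lemma}\label{l41}
Let $H$ satisfy $(C_a)$ with $a\le1/2$, and let $e_k=k^2+O(k)$ be a real
sequence. Then the set of all $t\in\R$ such that
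\begin{equation}\label{d1}
\dist\bigl(e_k+tk^{2a},\sigma(H)\bigr)=o(k^{2a}),\qquad k\to\infty,
\end{equation}
contains no interval of positive length.
\end{lemma}

\begin{proof}
Suppose that it contains such an interval $I$, which we may take bounded.
Choose distinct $t_1,\dots,t_m\in I$ and points
$$
E_{k,j}=e_k+t_jk^{2a}+o(k^{2a})\in\sigma(H),\qquad j=1,\dots,m.
$$
For large $k$ we have $\abs{E_{k,j}^{1/2}-k}\leq R$, where $R$ does not
depend on $m$.

If an interval from \eqref{a2} contains $E_{k,j}$, then its center is
$k^2(1+o(1))$ and its length is $o(k^{2a})$. Its image under the square
root has length $o(1)$. So, once finitely many $k$ are discarded, each
interval contains at most one of the points $E_{k,j}$ with a given $k$,
and it does so for at most $2R+2$ values of $k$. Counting the points with
$k\le n$, we get
$$
\#\{q:\lambda_q\leq2n^2\}\geq\frac{mn}{2R+2}-O(1),\qquad n\to\infty.
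$$
By \eqref{a2} the left side is at most $Cn$, with $C$ independent of $m$.
For large $m$ this is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{p11}}
If Lemma~\ref{l16}(i) applied for every $T$, we would have
$\dist(\tau^2,\sigma(H))=o(\tau)$. Then \eqref{d1} would hold for all $t$
with $e_k=k^2$ and $a=1/2$, contrary to Lemma~\ref{l41}. Hence all
geodesics are closed, and their least periods are bounded. In particular,
$M$ has finite diameter and so is compact.

A compact oriented surface of positive genus has infinitely many
indivisible classes in $H_1(M;\Z)$. Each of them contains a closed
geodesic, which cannot be an iterate, and the lengths of these geodesics
are unbounded. Therefore $M$ is a two-sphere. By the theorem of Gromoll
and Grove \cite{gg}, if all geodesics of a smooth metric on the
two-sphere are closed, then they are simple and have the same length.
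\qed

\subsection{Proof of Theorem \ref{t12}(i)}\label{ss43}
On a round sphere, $(C_{1/2})$ follows from \eqref{a1} and the
boundedness of $V$. Conversely, assume $(C_{1/2})$. Then $M$ is a Zoll
surface. Our hypotheses are preserved under scaling, so we may suppose
that the geodesics have length $2\pi$. By \eqref{a4}, relation \eqref{d1}
holds for every $\gamma$ with
$$
e_k=k^2,\qquad a=1/2,\qquad t=1-BS(\gamma)/\pi.
$$
The function $S$ is continuous on the connected space of oriented
geodesics, and $B\neq0$. By Lemma~\ref{l41}, $S$ is constant, and
Theorem~\ref{t17} completes the proof. \qed

\begin{remark}\label{r42}
Section~\ref{s3} applies to any smooth magnetic field, with $BS(\gamma)$
replaced by the flux through the disc bounded by $\gamma$. For a field
$B+\beta K$ with constant $\beta$, this flux is $BS(\gamma)+2\pi\beta$,
by the Gauss--Bonnet theorem. So if $B\ne0$, condition $(C_{1/2})$ again
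forces $M$ to be round. The square of the Dirac operator in a constant
field $B$ is a direct sum of two magnetic Schr\"odinger operators with
fields $B\pm K/2$. Hence a compact surface is a round sphere if this Dirac
operator, with $B\neq0$, has $O(\mu)$ distinct eigenvalues in
$[-\mu,\mu]$.
\end{remark}

\subsection{Proof of Theorem \ref{t12}(ii)}
The ``if'' part follows from \eqref{a1}. Assume $(C_{-1/2})$. By part
(i), we may suppose that $M$ is the unit sphere.

Fix an oriented great circle $\gamma$. We use the coordinates and the
frame of Section~\ref{s3}, and put $x=\sin n$, $D=-i\partial_s$. Then
$$
H_0=(1-x^2)^{-1}(D+Bx)^2-\partial_x(1-x^2)\partial_x.
$$
For a large integer $k$ let $\tau=k-B$ and
$$
\varphi=e^{i\tau s}(1-x^2)^{\tau/2}\Bigl(\frac{1-x}{1+x}\Bigr)^{B/2},
\qquad e_k=\tau(\tau+1)-B^2.
$$
Since $S(\gamma)=2\pi$, the function $\varphi$ satisfies \eqref{c4}. From
$(1-x^2)\partial_x\varphi=-(\tau x+B)\varphi$ we obtain
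$H_0\varphi=e_k\varphi$ and, for any smooth $g(s,x)$ which is
$2\pi$-periodic in $s$,
\begin{equation}\label{d2}
(H-e_k)(g\varphi)=(2\tau Zg+Pg+Vg)\varphi,
\end{equation}
where
$$
Z=x\partial_x+\frac{D}{1-x^2},\qquad
P=2B\partial_x+\frac{2BxD+D^2}{1-x^2}-\partial_x(1-x^2)\partial_x.
$$
All the sections below are understood to be cut off to $\abs{x}<1/2$;
this causes only exponentially small relative errors. We have
$\norm{x^j\varphi}=O(\tau^{-j/2})\norm{\varphi}$. Write
$$
V=V_0(s)+V_1(s)x+V_2(s)x^2+O(x^3),
$$
and let $\av{\cdot}$ denote the mean value with respect to $s$.

\emph{The even part of $V$.}
Let $p(s)$ be a periodic solution of $2Dp=\av{V_0}-V_0$, and take
$g=1+p/\tau$. Then
$$
2\tau Zg+Pg+Vg=\av{V_0}g+O(\abs{x}+\tau^{-1}).
$$
By \eqref{d2}, $\dist(e_k+\av{V_0},\sigma(H))=O(k^{-1/2})$. The number
$\av{V_0}$ depends continuously on $\gamma$, and $(C_{-1/2})$ implies
$(C_0)$. So Lemma~\ref{l41} with $a=0$ shows that $V$ has the same mean
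on all great circles. By Funk's theorem, a continuous function with zero
mean on every great circle is odd under the antipodal map. After
subtracting a constant, we may therefore assume that $V$ is odd.

\emph{The odd part of $V$.}
Now $V(s+\pi,-x)=-V(s,x)$. Hence $V_0$ and $V_2$ have only odd Fourier
modes, and $V_1$ has only even ones. For this reason the equations
\begin{equation}\label{d3}
2Dp_0=-V_0,\qquad 2(D+1)p_1=-V_1,\qquad 2(D+2)p_2=V_0-V_2
\end{equation}
have smooth periodic solutions, with only odd modes in $p_0$, $p_2$ and
only even modes in $p_1$. The function $g_1=p_0+p_1x+p_2x^2$ satisfies
$$
2Zg_1+V=O(x^3).
$$
The restriction of $Pg_1+Vg_1$ to $x=0$ is
$$
r=2Bp_1+D^2p_0-2p_2+V_0p_0.
$$
Here $V_0p_0=-D(p_0^2)$, so the last three terms have zero mean. By
\eqref{d3}, $\av{r}=-B\av{V_1}$. Let $g_2(s)$ be a periodic solution of
$2Dg_2=\av{r}-r$, and take $g=1+g_1/\tau+g_2/\tau^2$. Then
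$$
2\tau Zg+Pg+Vg=-\frac{B\av{V_1}}{\tau}\,g
+O\bigl(\abs{x}^3+\abs{x}\tau^{-1}+\tau^{-2}\bigr),
$$
and consequently
$$
\dist\bigl(e_k-B\av{V_1}k^{-1},\sigma(H)\bigr)=O(k^{-3/2}).
$$
Since $B\neq0$, Lemma~\ref{l41} with $a=-1/2$ shows that $\av{V_1}$ does
not depend on $\gamma$. It is the mean of the normal derivative of $V$ on
$\gamma$, and it changes sign when $\gamma$ is reversed. So it vanishes
for every $\gamma$.

Identify $\gamma$ with the center of the hemisphere on its left. The map
$V\mapsto\av{V_1}$ then commutes with rotations. Testing it on zonal
harmonics, we see that it multiplies spherical harmonics of degree $l$ by
the derivative at zero of the $l$th Legendre polynomial. This number is
non-zero for every odd $l$. Hence $V=0$. \qed

\section{Zero magnetic field: proof of Theorem \ref{t15}}\label{s5}

\subsection{Determinants of the resolvent kernel}
Let $\Delta\geq0$ be the Laplacian of $M$, let
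$0=\lambda_0<\lambda_1<\dots$ be its distinct eigenvalues, and let
$\Pi_k$ be the eigenprojections, of rank $2k+1$. We first note that
\begin{equation}\label{e1}
\lambda_k=k(k+1)+O(1).
\end{equation}
Indeed, $M$ is Zoll, and its geodesics have length $2\pi$ by
Lemma~\ref{l21}. By \cite{wein77}, the spectrum lies within a bounded
distance of the set of numbers $(j+\frac12)^2$, $j\in\Z$. By \cite{zel},
each of these clusters with large $j$ contains exactly one distinct
eigenvalue. Thus $\lambda_k=(k+j_0+\frac12)^2+O(1)$ for a fixed integer
$j_0$, and
$$
\sum_{k\ge0}(2k+1)e^{-t\lambda_k}=t^{-1}-j_0\sqrt{\pi/t}+O(1),
\qquad t\to+0.
$$
The heat trace of a closed surface has no term of order $t^{-1/2}$, so
$j_0=0$.

Choose $x,y\in M$ with $\dist(x,y)\geq\pi$. By the uniformization theorem
there is a conformal map $\zeta$ of $M$ onto the Riemann sphere with
$\zeta(x)=0$ and $\zeta(y)=\infty$. Put $\eta=1/\zeta$. For integers
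$a\geq0$ define the functionals
$$
\ell_af=\partial_\zeta^af(x),\quad
\ell_{-a}f=\partial_{\bar\zeta}^af(x),\quad
\ell'_af=\partial_\eta^af(y),\quad
\ell'_{-a}f=\partial_{\bar\eta}^af(y).
$$
If an operator $Q$ has a kernel which is smooth near $(x,y)$, we write
$Q_{ab}$ for the result of applying $\ell_a$ to this kernel in the first
variable and $\ell'_b$ in the second. Finally, set
$$
R(\lambda)=(\Delta-\lambda)^{-1},\qquad
F(\lambda)=\lambda\prod_{k\geq1}(1-\lambda/\lambda_k).
$$

\begin{lemma}\label{l51}
For all $a,b\in\Z$, the function $F(\lambda)R(\lambda)_{ab}$ is a
polynomial in $\lambda$ of degree at most $(\abs{a}+\abs{b})/2$. Its
value at $\lambda_k$ is $-F'(\lambda_k)(\Pi_k)_{ab}$.
\end{lemma}

The proof, which rests on finite propagation speed, is given in the
Appendix. It is the only place where the diameter is used.

For $n\geq0$ consider the matrix
$\mathcal R_n(\lambda)=(R(\lambda)_{ab})_{\abs{a},\abs{b}\leq n}$. By
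Lemma~\ref{l51}, $\det(F\mathcal R_n)$ is a polynomial of degree at most
$\sum_{\abs{a}\leq n}\abs{a}=n(n+1)$. At $\lambda=\lambda_k$ the matrix
$F\mathcal R_n$ has rank at most $2k+1$. Hence, for $k<n$, its
determinant vanishes there to order at least $2(n-k)$. These orders add
up to $n(n+1)$. It follows that, with some constant $C_n$,
\begin{equation}\label{e2}
\det\mathcal R_n(\lambda)=\frac{C_n}{\lambda}
\prod_{k=1}^{n-1}\Bigl(1-\frac{\lambda}{\lambda_k}\Bigr)^{2(n-k)}
\prod_{k=1}^{\infty}\Bigl(1-\frac{\lambda}{\lambda_k}\Bigr)^{-(2n+1)}.
\end{equation}

\subsection{Expansion at zero energy}
Let $G$ be the Green operator, equal to $\Delta^{-1}$ on functions with
zero mean and to zero on constants. Since $\Area M=4\pi$, the kernel of
$R(\lambda)$ has the expansion
$$
-(4\pi\lambda)^{-1}+G+\lambda G^2+O(\lambda^2)
$$
off the diagonal. The quotient $\det\mathcal R_n/\det\mathcal R_0$ is the
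determinant of the Schur complement of the entry $R(\lambda)_{00}$. The
entries of this complement are
\begin{equation}\label{e3}
G_{ab}+\lambda\bigl((G^2)_{ab}+4\pi G_{a0}G_{0b}\bigr)+O(\lambda^2),
\qquad 0<\abs{a},\abs{b}\leq n.
\end{equation}

By conformal invariance, the kernel of $G$ away from $y$ has the form
$$
G(p,p')=-\frac1{4\pi}\log\abs{\zeta(p)-\zeta(p')}^2+h(p)+h(p')
$$
with a smooth function $h$. A similar formula holds in the coordinate
$\eta$ away from $x$. For $a\geq1$ let $u_a(p)=\ell_aG(\cdot,p)$ and
$v_a(p)=\ell'_aG(p,\cdot)$. These are distributions with zero mean,
singular only at $x$ and at $y$ respectively. Away from their singular
points,
\begin{equation}\label{e4}
u_a=G_{a0}+c_a\zeta^{-a},\qquad v_a=G_{0a}+c_a\zeta^{a},
\qquad c_a=\frac{(a-1)!}{4\pi}.
\end{equation}
Since $\zeta^{-a}=\eta^a$, this gives
$G_{ab}=\ell'_bu_a=a!\,c_a\delta_{ab}$ for all $b\neq0$. Furthermore,
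$(G^2)_{aa}=\int_Mu_av_a\,dS$, where the product is defined because the
singular supports are disjoint. As $u_a$ and $v_a$ have zero mean,
$$
(G^2)_{aa}+4\pi G_{a0}G_{0a}
=\int_M(u_a-G_{a0})(v_a-G_{0a})\,dS=4\pi c_a^2.
$$
To justify the last equality, note that by \eqref{e4} the integrand
equals $c_a^2$ away from $x$ and $y$. Near $x$ it is a multiple of the
distribution $\zeta^a\partial_\zeta^a\log\abs{\zeta}^2$. This
distribution is homogeneous of degree zero, so it differs from a constant
by no term supported at the origin. The same applies near $y$. Negative
indices $a$ are handled by complex conjugation.

Thus at $\lambda=0$ the matrix \eqref{e3} is diagonal and invertible; in
particular, $C_n\ne0$. The logarithmic derivative of its determinant at
zero equals
$$
2\sum_{a=1}^n\frac{4\pi c_a^2}{a!\,c_a}=2\sum_{a=1}^n\frac1a.
$$

\subsection{Proof of Theorem \ref{t15}}
We compute the same logarithmic derivative from \eqref{e2}. Comparing the
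two answers, we find
$$
n\sum_{k=1}^\infty\frac1{\lambda_k}-\sum_{k=1}^{n-1}\frac{n-k}{\lambda_k}
=\sum_{a=1}^n\frac1a,\qquad n\geq1.
$$
For $n=1$ this says that $\sum_{k\geq1}\lambda_k^{-1}=1$. For $n=2$ it
then gives $2-\lambda_1^{-1}=3/2$, that is, $\lambda_1=2$. By Hersch's
theorem \cite{her}, every smooth metric on the two-sphere satisfies
$\lambda_1\Area M\leq8\pi$, with equality only for round metrics. Hence
$M$ is the unit sphere. \qed

\appendix
\section{Proof of Lemma \ref{l51}}

Write $\lambda=\kappa^2-\frac14$. We have
$$
\lambda\prod_{k\geq1}\Bigl(1-\frac{\lambda}{k(k+1)}\Bigr)
=-\frac{\cos\pi\kappa}{\pi}.
$$
By \eqref{e1}, the quotient of $F(\lambda)$ by this function is a
constant multiple of
$$
\prod_{k\geq1}\Bigl(1+\frac{\lambda_k-k(k+1)}{(k+\frac12)^2-\kappa^2}\Bigr),
$$
which is bounded on the set $\dist(\kappa,\Z+\frac12)\geq\frac14$. The
maximum principle, and then Cauchy's estimate in the variable $\kappa$,
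give
\begin{equation}\label{f1}
\abs{F(\lambda)}\leq Ce^{\pi\abs{\im\kappa}}\quad(\kappa\in\mathbb C),
\qquad F'(\lambda_k)=O(k^{-1}).
\end{equation}

Normalized eigenfunctions with eigenvalue $\lambda_k$ are uniformly
$O(k^{1/2})$ \cite{hor}. By interior elliptic estimates on balls of
radius $1/k$, their derivatives of order $j$ are $O(k^{j+1/2})$. The
Cauchy--Schwarz inequality now yields
\begin{equation}\label{f2}
(\Pi_k)_{ab}=O\bigl(k^{1+\abs{a}+\abs{b}}\bigr).
\end{equation}

Next, for every $m\geq1$,
$$
R(\lambda)=\sum_{j=0}^{m-1}(\lambda+1)^jR(-1)^{j+1}
+\sum_{k\geq0}\Bigl(\frac{\lambda+1}{\lambda_k+1}\Bigr)^m
\frac{\Pi_k}{\lambda_k-\lambda}.
$$
The kernels in the first sum are smooth off the diagonal. For large $m$,
\eqref{f2} allows us to apply $\ell_a$ and $\ell'_b$ to the second sum
term by term. Hence $f(\lambda)=F(\lambda)R(\lambda)_{ab}$ is entire, and
$f(\lambda_k)=-F'(\lambda_k)(\Pi_k)_{ab}$. The same formula, with
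\eqref{e1} and \eqref{f1}, shows that $f$ is polynomially bounded on the
segments $\re\kappa\in\Z$, $\abs{\im\kappa}\leq1$.

Now let $\im\kappa\geq1$. With $\Lambda=(\Delta+\frac14)^{1/2}$ we have
$$
R(\lambda)=\int_0^\infty e^{i\kappa t}\Lambda^{-1}\sin(t\Lambda)\,dt.
$$
Let $\theta\in C^\infty(\R)$ vanish on $(-\infty,-1]$ and equal one on
$[-\frac12,\infty)$. Waves travel at unit speed, and
$\dist(x,y)\geq\pi$. So inserting the factor $\theta(\abs{\kappa}(t-\pi))$
under the integral does not change the kernel near $(x,y)$. Therefore
$$
R(\lambda)_{ab}=\sum_{k\geq0}(\Pi_k)_{ab}\int_0^\infty
\theta\bigl(\abs{\kappa}(t-\pi)\bigr)e^{i\kappa t}\,
\frac{\sin\mu_kt}{\mu_k}\,dt,
\qquad \mu_k=(\lambda_k+\tfrac14)^{1/2}.
$$
After $m$ integrations by parts, the integral is bounded by
$C_m\abs{\kappa}^m\mu_k^{-m}e^{-\pi\im\kappa}$. Taking $m$ large and
using \eqref{f1} and \eqref{f2}, we see that $f$ is polynomially bounded
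for $\im\kappa\geq1$. Since $\lambda$ is even in $\kappa$, the same holds
for $\im\kappa\leq-1$.

The maximum principle on the rectangles $j\leq\re\kappa\leq j+1$,
$\abs{\im\kappa}\leq1$, $j\in\Z$, extends the polynomial bound to the
whole plane. By Liouville's theorem, $f$ is a polynomial. Finally,
\eqref{f1} and \eqref{f2} give $f(\lambda_k)=O(k^{\abs{a}+\abs{b}})$.
Since $\lambda_k\sim k^2$, the degree of $f$ is at most
$(\abs{a}+\abs{b})/2$. \qed

\end{document}
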